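\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\allowdisplaybreaks

\newcommand{\bC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\se}{\mathsf{s}}
\newcommand{\fr}{\mathrm{f}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}

\title[Strong freeness and the partial transpose]{Strong Asymptotic Freeness of the\\ Partial Transposes of a Haar Unitary Matrix}
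\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study operator norms of polynomials in several partial transposes of one Haar unitary random matrix. We show that the condition of Mingo, Popa and Szpojankowski for asymptotic freeness is equivalent to almost sure \emph{strong} asymptotic freeness, whatever the growth rates of the number and the size of the blocks. The same holds for multipartite partial transposes and for every strongly convergent unitarily invariant ensemble with a non-scalar limit. The proof rests on a norm comparison for linear images of unitarily invariant matrices, which also covers realignment and random entry permutations.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be an $N\times N$ Haar unitary random matrix. Each factorization $N=bd$ gives a left and a right partial transpose of $U$. Mingo, Popa and Szpojankowski \cite[\S3.3]{mps} proved that a family of these matrices is asymptotically $*$-free exactly when any two of the underlying entry permutations agree on a vanishing proportion of the entries. Their theorem concerns expected normalized traces, which do not detect $o(N)$ outlying eigenvalues. It therefore determines neither the norm of a partial transpose nor the edges of the spectrum of a polynomial in several of them. The purpose of this paper is to determine both.

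At the level of moments the theory now reaches well beyond Haar unitaries. There are results for Wishart matrices \cite{mp-w,py}, for unitarily invariant ensembles \cite{mp-t,mp-u}, and for decompositions indexed by a finite group \cite{az}. Nechita and Park \cite{np} treat multipartite partial transposes of invariant ensembles, and leave strong convergence for future work. Less is known about norms. When one tensor factor has fixed dimension, strong convergence of a single partial transpose can be obtained from the theorem of Collins and Male \cite{cm}; see \cite{ne} and also \cite{yz}. When both factors grow, Aubrun \cite{au} found the extreme eigenvalues for a Wishart matrix, and Montanaro \cite{mo} bounded the norm for a random projection up to a constant factor. Partial transposes of Gaussian matrices are again Gaussian, so they fall under the theory of \cite{bbvh,bcsvh}. To our knowledge, for a Haar unitary with both factors growing, even the limit of the norm of one partial transpose had not been established.

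\begin{notation}\label{not:pt}
The size $N$ runs through an infinite set of integers $N\geq2$, and dependence on $N$ is usually suppressed. We write $M_N=M_N(\bC)$, $\tr=N^{-1}\Tr$ and $Z^\circ=Z-\tr(Z)I$. The operator norm is $\|Z\|$, and $\|Z\|_2=(\Tr Z^*Z)^{1/2}$. The letters $C,c$ denote positive universal constants. A tuple $X=(X_1,\dots,X_r)$ of random matrices is \emph{unitarily invariant} if $(VX_jV^*)_j$ has the same law as $X$ for each fixed unitary $V$. Maps are applied to tuples term by term.

Given $N=d_1\cdots d_k$ and $J\subseteq\{1,\dots,k\}$, the associated \emph{partial transpose} $\Gamma$ of $M_N=M_{d_1}\otimes\cdots\otimes M_{d_k}$ transposes the factors indexed by $J$. We set
\[
p(\Gamma)=\prod_{\nu\in J}d_\nu,\qquad q(\Gamma)=N/p(\Gamma).
\]
The identity and the full transpose $T$ are included, and $k=2$ gives the maps of \cite{mps}. We also regard $\Gamma$ as a permutation of the positions, so that $\Gamma(Z)_{ij}=Z_{\Gamma(i,j)}$. For two partial transposes, possibly coming from unrelated factorizations of $N$, put
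\[
\omega(\Gamma,\Gamma')=N^{-2}\,\big|\{(i,j):\Gamma(i,j)=\Gamma'(i,j)\}\big|.
\]
\end{notation}

The condition of \cite{mps} reads $\omega(\Gamma_s,\Gamma_t)\to0$ for $s\neq t$. Our main result, Theorem \ref{thm:main}, says that under this same condition, almost surely,
\[
\big\|F\big(\Gamma_1(U),\dots,\Gamma_n(U)\big)\big\|\longrightarrow\|F(y_1,\dots,y_n)\|
\]
for every $*$-polynomial $F$, where $y_1,\dots,y_n$ are explicit $*$-free operators. The normalized traces converge as well, and $U$ may be replaced by any strongly convergent unitarily invariant tuple. In particular $\|\Gamma(U)\|\to2$ whenever $p(\Gamma),q(\Gamma)\to\infty$, at any rates.

The idea is to conjugate $X$ repeatedly by small exponentials of Gaussian matrices. This leaves its law unchanged, and it exhibits $X^\circ$ as approximately a finite sum of conditionally Gaussian increments. We then replace the increments by independent ones, as in Lindeberg's method. Section 2 prepares the replacement step, using the spectral comparison of Bandeira, Cipolloni, Schr\"oder and van Handel \cite{bcsvh}. In Section 3 we estimate the conditional covariances and obtain a free model for a large class of linear images of $X$ (Theorem \ref{thm:model}). In Section 4 we specialize to partial transposes and derive some consequences.

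\section{Norm comparison results for Gaussian families}

By a $C^*$-probability space we mean a unital $C^*$-algebra with a faithful tracial state $\tau$. In such a space the $*$-distribution of a tuple determines the norm of every $*$-polynomial in it.

\begin{definition}
Let $a_N$ and $b_N$ be norm bounded sequences of tuples, of the same fixed length, in $C^*$-probability spaces. We write $a_N\approx b_N$ if, for every $*$-polynomial $F$,
\[
\|F(a_N)\|-\|F(b_N)\|\to0\quad\text{and}\quad\tau(F(a_N))-\tau(F(b_N))\to0.
\]
If $b_N=b$ is constant, we say that $a_N$ \emph{converges strongly} to $b$.
\end{definition}

This is an equivalence relation, it can be tested on countably many $F$, and it is unaffected by perturbations of norm $o(1)$. It is preserved if we apply a fixed list of $*$-polynomials to both sides, or adjoin a fixed continuous function of a self-adjoint entry.

\subsection{Matrices with semicircular entries}

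Let $\cF=\bigoplus_{k\geq0}\cF_k$ be the full Fock space over $\ell^2$, with left creation operators $l_\alpha$. Let $\cA$ be the unital $C^*$-algebra generated by the operators $\se_\alpha=l_\alpha+l_\alpha^*$, with its vacuum state $\tau$, which is a faithful trace. On $M_N\otimes\cA$ we put $\cE=\id\otimes\tau$ and $\varphi=\tr\otimes\tau$. A linear map $\Phi$ on $M_N$ acts on $M_N\otimes\cA$ as $\Phi\otimes\id$.

\begin{definition}
A \emph{Gaussian family} is a tuple, of fixed length, of matrices $Y_a=\sum_\alpha g_\alpha A_{a\alpha}$. Here the sums are finite, the $g_\alpha$ are independent standard real Gaussians, and the $A_{a\alpha}\in M_N$ are deterministic and Hermitian. Its \emph{free model} and its \emph{covariance maps} are
\[
Y_a^\fr=\sum_\alpha A_{a\alpha}\otimes\se_\alpha,\qquad \eta_{ab}(Z)=\E(Y_aZY_b)\quad(Z\in M_N).
\]
The family is \emph{regular} if there is $K$, independent of $N$, such that $\|\sum_\alpha c_\alpha A_{a\alpha}\|_2\leq KN^{-1/2}$ for all $a$ and all unit vectors $(c_\alpha)$.
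\end{definition}

Since the coefficients are Hermitian, real and complex unit vectors give the same condition. We have $Y_a^\fr=L_a+L_a^*$, where the \emph{creation parts} $L_a=\sum_\alpha A_{a\alpha}\otimes l_\alpha$ satisfy
\begin{equation}\label{eq:toeplitz}
L_a^*ZL_b=\eta_{ab}(Z)\qquad(Z\in M_N).
\end{equation}
For a regular family and a unit vector $\xi$, duality gives
\[
\sum_\alpha\|A_{a\alpha}\xi\|^2=\sum_i\sum_\alpha|\Tr(A_{a\alpha}\xi e_i^*)|^2\leq K^2.
\]
Thus $\|\eta_{aa}(I)\|\leq K^2$, $\|L_a\|\leq K$ and $\|Y_a^\fr\|\leq2K$.

A GUE matrix is $G=\sum_\alpha g_\alpha H_\alpha$, where $(\sqrt N H_\alpha)_\alpha$ is an orthonormal basis of the Hermitian matrices. It satisfies
\begin{equation}\label{eq:gue}
\E(GZG)=\tr(Z)I,\qquad\E(GZG^T)=Z^T/N,\qquad\E\big(\Tr(ZG)\Tr(Z'G)\big)=\tr(ZZ').
\end{equation}
The letter $S$, with any decorations, will denote the free model of a GUE matrix; differently decorated copies use disjoint sets of generators $\se_\alpha$. Such copies are standard semicircular elements, and together with $M_N$ they form a free family with respect to $\varphi$; see \cite[Lectures 7 and 14]{ns}.

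The next lemma is close to \cite[Corollary 1.4]{gk}, but no limit is assumed to exist. Its proof adapts the power trick used by Pisier in \cite{pi}. Norms of covariance maps always refer to maps on $(M_N,\|\cdot\|)$.

\begin{lemma}\label{lem:stable}
Let $Y,\tilde Y$ be regular Gaussian families with $\|\eta_{ab}-\tilde\eta_{ab}\|\to0$ for all $a,b$. Then $(D,Y^\fr)\approx(D,\tilde Y^\fr)$ for every bounded deterministic tuple $D$ in $M_N$.
\end{lemma}

\begin{proof}
Let $F$ have degree at most $r$, and put $z=F(D,Y^\fr)$ and $\tilde z=F(D,\tilde Y^\fr)$. Expanding and using \eqref{eq:toeplitz} repeatedly, we get
\[
z=\sum_{0\leq k,l\leq r}z_{kl},\qquad z_{kl}=\sum_\nu\xi_\nu\zeta_\nu^*.
\]
Here each $\xi_\nu$ has the form $Z_0L_{a_1}Z_1\cdots L_{a_k}Z_k$, and each $\zeta_\nu$ has the same form with $l$ creation parts. The matrices $Z_i$ are obtained from $I$ and $D$ by algebraic operations and applications of the maps $\eta_{ab}$, according to a finite recipe that depends only on $F$. The same is true of the entries of $\Xi=(\xi_\mu^*\xi_\nu)_{\mu,\nu}$ and $\Xi'=(\zeta_\mu^*\zeta_\nu)_{\mu,\nu}$. All these matrices are bounded, and they change by $o(1)$ when $\eta$ is replaced by $\tilde\eta$. Since $\|z_{kl}\|=\|\Xi^{1/2}\Xi'^{1/2}\|$ and $\varphi(z)=\tr z_{00}$, we obtain
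\[
\|z_{kl}\|-\|\tilde z_{kl}\|\to0,\qquad\varphi(z)-\varphi(\tilde z)\to0.
\]

The operator $z_{kl}$ vanishes on $\bC^N\otimes\cF_j$ for $j<l$. On $(\bC^N\otimes\cF_l)\otimes\cF_j$ it acts as $c_{kl}\otimes1$, where $c_{kl}$ is its restriction to $\bC^N\otimes\cF_l$. Hence $\|z_{kl}\|=\|c_{kl}\|$. If $z[k,l]$ denotes the block of $z$ from level $l$ to level $k$, then
\[
c_{kl}=z[k,l]-z[k-1,l-1]\otimes1_{\cF_1},
\]
the last term being absent if $kl=0$. So $\|z_{kl}\|\leq2\|z\|$, and therefore $\|\tilde z\|\leq2(r+1)^2\|z\|+o(1)$. Applying this to $(F^*F)^m$ gives
\[
\|\tilde z\|\leq\big(2(2mr+1)^2\big)^{1/(2m)}\|z\|+o(1)
\]
for each fixed $m$. Let $m\to\infty$, and then exchange $Y$ and $\tilde Y$.
\end{proof}

\subsection{Gaussian families and their free models}

We use two known theorems. The first is \cite[Theorem 2.2]{bcsvh}, the two-sided form of a result of \cite{bbvh}. Let $H=A_0+\sum g_\alpha A_\alpha$ have Hermitian $d\times d$ coefficients, and put $H^\fr=A_0\otimes1+\sum A_\alpha\otimes\se_\alpha$. Set $\sigma^2=\|\sum A_\alpha^2\|$ and $v=\sup_{\|c\|=1}\|\sum c_\alpha A_\alpha\|_2$. Then the Hausdorff distance between the spectra satisfies
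\begin{equation}\label{eq:bcsvh}
\bP\Big(\mathrm{d_H}(\spec H,\spec H^\fr)>C\sqrt{v\sigma}\,(\log d)^{3/4}+Cvt\Big)\leq e^{-t^2}\qquad(t\geq0).
\end{equation}
(We have bounded their parameter $\sigma_*$ by $v$.)

The second is the linearization theorem \cite[Theorem 2.2]{ht}. Let $a,b$ be self-adjoint tuples in unital $C^*$-algebras. Suppose that
\[
\spec\Big(c_0\otimes1+\sum c_i\otimes b_i\Big)\subseteq\spec\Big(c_0\otimes1+\sum c_i\otimes a_i\Big)
\]
for all Hermitian matrices $c_i$ of any common size. Then $\|F(b)\|\leq\|F(a)\|$ for all polynomials $F$.

These two results combine in a familiar way; compare \cite{bbvh,jlnp}.

\begin{proposition}\label{prop:gauss}
Let $Y$ be a regular Gaussian family and $D$ a bounded deterministic tuple. Then almost surely $Y$ is bounded and $(D,Y)\approx(D,Y^\fr)$. Consequently, under the hypotheses of Lemma \ref{lem:stable}, almost surely $(D,Y)\approx(D,\tilde Y)$.
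\end{proposition}

\begin{proof}
We may take $D$ Hermitian. A fixed linear pencil in $(D,Y)$ with Hermitian coefficients has $v=O(N^{-1/2})$ and $\sigma=O(1)$. Use \eqref{eq:bcsvh} with $t=N^{1/4}$ and the Borel--Cantelli lemma. Almost surely, for every pencil with rational coefficients, its spectra at $(D,Y)$ and at $(D,Y^\fr)$ are at Hausdorff distance $o(1)$. In particular $Y$ is bounded, and the assertion extends to all pencils by continuity.

In the $C^*$-ultraproduct along a free ultrafilter $\mathcal U$, a self-adjoint element $(h_N)$ has spectrum $\{\lambda:\lim_{\mathcal U}\operatorname{dist}(\lambda,\spec h_N)=0\}$. So the linearization theorem applies in both directions to the images of our two tuples. As $\mathcal U$ is arbitrary, $\|F(D,Y)\|-\|F(D,Y^\fr)\|\to0$ for all $F$.

For the traces we use an averaging argument of Powers type. Put $Z=F(D,Y)$ and $z=F(D,Y^\fr)$. Adjoin to $Y$ independent GUE matrices $G_1,\dots,G_k$, with free models $S_i=\Lambda_i+\Lambda_i^*$ built on new generators. Their creation parts satisfy $\Lambda_i^*z\Lambda_j=\delta_{ij}\varphi(z)$ and $\Lambda_i^*\Lambda_j=\delta_{ij}$. Expanding $S_izS_i$ into four terms gives
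\[
\Big\|\frac1k\sum_iS_izS_i-\varphi(z)\Big\|\leq\frac{3\|z\|}{\sqrt k},\qquad\Big\|\frac1k\sum_iS_i^2-1\Big\|\leq\frac3{\sqrt k}.
\]
Apply the first part to the enlarged family, with $\varphi(z)I$ adjoined to $D$. Almost surely the same bounds hold, up to $o(1)$, for $\frac1k\sum G_iZG_i-\varphi(z)I$ and $\frac1k\sum G_i^2-I$. Taking traces,
\[
|\tr Z-\varphi(z)|\leq3(\|z\|+\|Z\|)/\sqrt k+o(1),
\]
and $k$ is arbitrary.
\end{proof}

\section{Linear images of unitarily invariant random matrices}

\subsection{On concentration on the unitary group}

Let $U$ be Haar distributed. The logarithmic Sobolev inequality of \cite{mm} has the following two consequences, for the Hilbert--Schmidt metric. If $f$ is a smooth function, respectively an $L$-Lipschitz function, then
\begin{gather}
\E|f(U)-\E f(U)|^2\leq CN^{-1}\,\E|\nabla f(U)|^2,\label{eq:poincare}\\
\bP\big(|f(U)-\E f(U)|>t\big)\leq4\exp(-cNt^2/L^2).\label{eq:conc}
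\end{gather}
We also fix a $\frac14$-net of the unit sphere of $\bC^N$ with at most $9^{2N}$ points. The norm of a sesquilinear map into a normed space is at most twice its maximum over pairs of net points. For Hermitian $Z$ we have $\|Z\|\leq2\max_\xi|\xi^*Z\xi|$, with $\xi$ in the net.

A linear map $\Phi$ on $M_N$ is a \emph{$2$-contraction} if $\|\Phi(Z)\|_2\leq\|Z\|_2$ for all $Z$.

\begin{lemma}\label{lem:rough}
If $\Phi$ is a $2$-contraction and $\Delta$ is a unitarily invariant random matrix with trace zero, then $\bP(\|\Phi(\Delta)\|>C\|\Delta\|)\leq e^{-N}$.
\end{lemma}

\begin{proof}
By conditioning we may assume that $\Delta=UAU^*$ with $A$ deterministic. For unit vectors $\xi,\zeta$ the function $\xi^*\Phi(UAU^*)\zeta$ has mean zero and is $2\|A\|$-Lipschitz. Apply \eqref{eq:conc} and take a union bound over the net.
\end{proof}

\subsection{A covariance estimate}

\begin{definition}
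For a unit vector $\xi$, we call each of the subspaces $\{\xi v^*:v\in\bC^N\}$ and $\{v\xi^*:v\in\bC^N\}$ a \emph{line} of $M_N$. For a linear map $\Phi$ on $M_N$ put
\[
\eps(\Phi)=\frac1N\sup_{\Pi,\Pi'}\|\Pi\,\Phi\,\Pi'\|_{\mathrm{HS}}^2 .
\]
Here $\Pi,\Pi'$ range over the orthogonal projections onto lines, and $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm of an operator on $(M_N,\|\cdot\|_2)$.
\end{definition}

Lines are rows and columns in arbitrary orthonormal bases, so $\eps(\Phi)$ measures how much of one row or column can be sent into another. For example $\eps(\id)=\eps(T)=1$. The function $\eps^{1/2}$ is a seminorm. Transposition, the adjoint, and multiplication by a unitary on either side all permute the lines.

\begin{proposition}\label{prop:cov}
Let $\Phi,\Psi$ be $2$-contractions and $\eps=\min(\eps(\Phi),\eps(\Psi))$. For $P,Q\in M_N$ define
\[
\eta_{P,Q}(Z)=\E_G\big(\Phi(PGQ)\,Z\,\Psi(G)\big),
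\]
the average being over a GUE matrix $G$. If $P=UP_0U^*$ and $Q=UQ_0U^*$, where $P_0,Q_0$ are deterministic of norm at most $1$, then with probability at least $1-e^{-N}$,
\[
\|\eta_{P,Q}-\tr(P)\tr(Q)\,\eta_{I,I}\|\leq C\big(\sqrt\eps+N^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
Fix unit vectors $\xi,\zeta$, and define matrices $K_j,K_k'$ by
\[
\Tr(K_jY)=\xi^*\Phi(Y)e_j,\qquad\Tr(K_k'Y)=e_k^*\Psi(Y)\zeta\qquad(Y\in M_N).
\]
Let $R(P,Q)$ be the $N\times N$ matrix with entries $R_{jk}=\Tr(K_jPK_k'Q)$. It depends sesquilinearly on $(\xi,\zeta)$. By \eqref{eq:gue}, $\xi^*\eta_{P,Q}(Z)\zeta=N^{-1}\sum_{j,k}Z_{jk}R_{jk}$. Since $\|Z\|_2\leq\sqrt N\|Z\|$, it suffices to bound
\[
f(U)=N^{-1/2}\|R(P,Q)-\tr(P)\tr(Q)R(I,I)\|_2
\]
for all $\xi,\zeta$ in the net.

Because $\Phi$ and $\Psi$ are $2$-contractions,
\begin{equation}\label{eq:bessel}
\sum_j|\Tr K_jY|^2\leq\|Y\|_2^2,\qquad\sum_k|\Tr K_k'Y|^2\leq\|Y\|_2^2 .
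\end{equation}
In particular $\|K_j\|_2,\|K_k'\|_2\leq1$. Suppose that $\eps=\eps(\Phi)$. For a unit vector $v$,
\[
\sum_j\|K_jv\|^2=\sum_a\|\xi^*\Phi(ve_a^*)\|^2\leq N\eps,\qquad
\sum_j\|v^*K_j\|^2=\sum_a\|\xi^*\Phi(e_av^*)\|^2\leq N\eps.
\]
That is,
\begin{equation}\label{eq:rowcol}
\Big\|\sum_jK_j^*K_j\Big\|\leq N\eps,\qquad\Big\|\sum_jK_jK_j^*\Big\|\leq N\eps.
\end{equation}
If instead $\eps=\eps(\Psi)$, the same bounds hold for the $K_k'$. The formula for $R_{jk}$ is symmetric in $(K_j,P)$ and $(K_k',Q)$, so we may assume \eqref{eq:rowcol}.

\emph{The Lipschitz constant.} For arbitrary $P,Q$, \eqref{eq:bessel} and \eqref{eq:rowcol} give
\[
\|R(P,Q)\|_2^2\leq\sum_j\|QK_jP\|_2^2\leq N\eps\min\big(\|Q\|^2\|P\|_2^2,\ \|P\|^2\|Q\|_2^2\big).
\]
As $R$ is bilinear in $(P,Q)$, the function $f$ is $4\sqrt\eps$-Lipschitz.

\emph{The variance of $R$.} For Hermitian $H$, the derivative of $R_{jk}$ along $t\mapsto e^{itH}U$ is
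\[
\Tr\big(i[H,P]K_k'QK_j\big)+\Tr\big(i[H,Q]K_jPK_k'\big).
\]
So $|\nabla R_{jk}|^2\leq C(\|K_k'QK_j\|_2^2+\|K_jPK_k'\|_2^2)$. By \eqref{eq:rowcol}, the sum of this over $j$ is at most $CN\eps$ for each $k$. Summing \eqref{eq:poincare} over $j,k$ yields $\E\|R-\E R\|_2^2\leq CN\eps$.

\emph{The mean of $R$.} The map $Y\mapsto\E(PYQ)$ commutes with unitary conjugation, so it has the form $\lambda Y+\mu\Tr(Y)I$. Evaluating it at $I$, and computing its trace as an operator on $M_N$, we find
\[
\lambda+N\mu=\tr(PQ),\qquad N^2\lambda+N\mu=N^2\tr(P)\tr(Q).
\]
Hence $|\lambda-\tr(P)\tr(Q)|\leq C/N^2$ and $|\mu|\leq C/N$. Now
\[
\E R_{jk}=\lambda R(I,I)_{jk}+\mu\Tr(K_j)\Tr(K_k').
\]
By \eqref{eq:bessel}, each of $\|R(I,I)\|_2^2$, $\sum_j|\Tr K_j|^2$ and $\sum_k|\Tr K_k'|^2$ is at most $N$. Therefore $\|\E R-\tr(P)\tr(Q)R(I,I)\|_2\leq C$.

The last two estimates give $\E f\leq C(\sqrt\eps+N^{-1/2})$. Apply \eqref{eq:conc} with $t$ a large constant multiple of $\sqrt\eps$, and sum over the at most $9^{4N}$ pairs $(\xi,\zeta)$.
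\end{proof}

\subsection{Decomposition into conditionally Gaussian increments}

The following is a discrete version of the martingale representation associated with Brownian motion on the unitary group. What matters is that the number of steps does not depend on $N$.

\begin{lemma}\label{lem:mart}
Fix $0<h<1$ and $m\geq1$. Let $Z_0$ be Hermitian and unitarily invariant, with $\Tr Z_0=0$ and $\|Z_0\|\leq1$. Let $G_1,\dots,G_m$ be independent GUE matrices, independent of $Z_0$, and put
\[
Z_k=e^{i\sqrt hG_k}Z_{k-1}e^{-i\sqrt hG_k},\qquad\Sigma=\sqrt h\sum_{k=1}^m(1-h)^{m-k}\,i[G_k,Z_{k-1}].
\]
Then, for every sequence of $2$-contractions $\Phi$, almost surely
\[
\limsup_{N\to\infty}\|\Phi(Z_m)-\Phi(\Sigma)\|\leq C\big(\sqrt h+(1-h)^m\big).
\]
\end{lemma}

\begin{proof}
The matrix $Z_m-\Sigma$ is unitarily invariant and has trace zero. By Lemma \ref{lem:rough} we need only treat $\Phi=\id$. Taylor's formula gives
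\[
Z_k=(1-h)Z_{k-1}+i\sqrt h\,[G_k,Z_{k-1}]+hQ_k+hE_k,
\]
where $Q_k=Z_{k-1}-\frac12[G_k,[G_k,Z_{k-1}]]$ and $\|E_k\|\leq\frac43\sqrt h\,\|G_k\|^3$. With $a_k=h(1-h)^{m-k}$ we obtain
\[
Z_m-\Sigma=(1-h)^mZ_0+\sum_ka_kQ_k+\sum_ka_kE_k .
\]
We have $\sum a_k\leq1$ and $\sum a_k^2\leq h$. Since $\|G_k\|\to2$ almost surely, the last sum eventually has norm at most $C\sqrt h$.

Fix a unit vector $\xi$ and condition on $Z_0,G_1,\dots,G_{k-1}$. By \eqref{eq:gue}, $\xi^*Q_k\xi$ has mean zero. Up to a constant it is the real quadratic form $-\frac12\xi^*[G_k,[G_k,Z_{k-1}]]\xi$ in the Gaussian coordinates $g$ of $G_k$. This form depends only on the vectors $G_k\xi$ and $G_kZ_{k-1}\xi$, so its rank is at most $4N$. Its modulus is at most $2\|G_k\|_2^2=2\|g\|^2/N$, so its eigenvalues have modulus at most $2/N$. A standard Gaussian $\gamma$ satisfies $\E e^{t(\gamma^2-1)}\leq e^{2t^2}$ for $|t|\leq\frac14$. Hence the conditional expectation of $\exp(t\,\xi^*Q_k\xi)$ is at most $\exp(32t^2/N)$ for $|t|\leq N/8$.

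Using this successively for $k=m,\dots,1$, we get
\[
\E\exp\Big(\pm\frac N{8\sqrt h}\sum_ka_k\,\xi^*Q_k\xi\Big)\leq e^{N/2}.
\]
By Markov's inequality and the net,
\[
\bP\Big(\Big\|\sum_ka_kQ_k\Big\|>96\sqrt h\Big)\leq2\cdot9^{2N}e^{N/2-6N}\leq2e^{-N}.
\]
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{The free model of an invariant ensemble}

Given a tuple $x$ in a $C^*$-probability space, a \emph{semicircular companion} of $x$ is a tuple $w$ whose real and imaginary parts form a centred semicircular family with the same covariance matrix $\kappa$ as the real and imaginary parts of $x$. For instance, the companion of a Haar unitary is a standard circular element.

We shall use the following standard observation. Suppose that $M_N,u,u',w$ are $*$-free, and that $u,u'$ are unitaries of trace zero. Then
\begin{equation}\label{eq:conj}
M_N,\quad uM_Nu^*,\quad u'M_Nu'^*,\quad w\qquad\text{are $*$-free.}
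\end{equation}
Indeed, an alternating product of centred elements of these four algebras, once written out, is an alternating product of centred elements of the original four.

\begin{notation}\label{not:model}
Fix a zero $\vartheta_0>0$ of the function $t\mapsto\varphi(e^{itS})=J_1(2t)/t$, where $J_1$ is the Bessel function. Put $u=e^{i\vartheta_0S}$ and $u'=e^{i\vartheta_0S'}$. To a tuple $X=(X_1,\dots,X_r)$ in $M_N$ we associate
\[
\bx=uXu^*,\qquad\bx'=u'X^Tu'^*,\qquad\bw_j=\sum_{l=1}^{2r}c_{jl}S_l,
\]
where $\bw$ is the companion of $X$ whose real and imaginary parts are obtained by applying $\kappa^{1/2}$ to $(S_1,\dots,S_{2r})$. For random $X$ this is done outcome by outcome.
\end{notation}

By \eqref{eq:conj}, $M_N,\bx,\bx',\bw$ are $*$-free, so their joint $*$-distribution is determined by the $*$-distribution of $X$. Every linear map on $M_N$ has the form $\Phi(Z)=\sum_iA_iZB_i$, and then $\Phi(\bw_j)=\sum_iA_i\bw_jB_i$. It follows that the right side of \eqref{eq:model} below has the same $*$-distribution for any other free realization of $M_N,\bx,\bx',\bw$.

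\begin{theorem}\label{thm:model}
Let $X$ be a unitarily invariant tuple with $\sup_N\max_j\|X_j\|<\infty$ almost surely, and let $D$ be a bounded deterministic tuple. Let $\Phi_1,\dots,\Phi_n$ be deterministic $2$-contractions with $\eps(\Phi_s)\to0$. Then, almost surely,
\begin{equation}\label{eq:model}
\big(D,X,X^T,\Phi_1(X^\circ),\dots,\Phi_n(X^\circ)\big)\approx\big(D,\bx,\bx',\Phi_1(\bw),\dots,\Phi_n(\bw)\big).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} Fix a $*$-polynomial $F$ and $\delta>0$. Call a value of $X$ \emph{bad} if the norms or the traces of $F$ on the two sides of \eqref{eq:model} differ by more than $\delta$. For a deterministic tuple $A$, let $\pi_N(A)$ be the probability that $UAU^*$ is bad. It suffices to prove that
\begin{equation}\label{eq:sum}
\sum_N\pi_N(A_N)<\infty\quad\text{for every bounded sequence }(A_N).
\end{equation}
Indeed, by choosing near maximizers we then get $\sum_N\sup_{\|A\|\leq K}\pi_N(A)<\infty$ for every $K$. By invariance, the $N$th term bounds the probability that $X$ is bad and $\max_j\|X_j\|\leq K$. The theorem follows from the Borel--Cantelli lemma, applied to countably many $F,\delta,K$.

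Taking real and imaginary parts and rescaling, we may assume that the $A_j$ are Hermitian with $\|A_j\|\leq\frac12$. We now write $\kappa_{jl}=\tr(A_j^\circ A_l^\circ)$. Next, put $\Phi^\sharp(Z)=\Phi(Z^*)^*$, so that $\eps(\Phi^\sharp)=\eps(\Phi)$. Replacing each $\Phi_s$ by the two maps $(\Phi_s+\Phi_s^\sharp)/2$ and $(\Phi_s-\Phi_s^\sharp)/2i$, we may also assume that each $\Phi_s$ preserves Hermitian matrices.

Fix $0<h<1$ and $m\geq1$. Keep $\vartheta_0$ as in Notation \ref{not:model}, and put $\vartheta_1=\dots=\vartheta_m=\sqrt h$. With independent GUE matrices $G_0,\dots,G_m$, independent of $U$, define
\[
X^{(-1)}=UAU^*,\qquad X^{(k)}=e^{i\vartheta_kG_k}X^{(k-1)}e^{-i\vartheta_kG_k}\quad(0\leq k\leq m).
\]
Each $X^{(k)}$ has the law of $UAU^*$. We make this construction independently for different $N$. By the second Borel--Cantelli lemma, \eqref{eq:sum} will follow if, for suitable $h$ and $m$, the tuple $X^{(m)}$ is almost surely bad for only finitely many $N$.

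\emph{Step 2: the conditional covariances.} Take further independent GUE matrices $G_k'$ and $G_{k,l}$, and set $W_{k,j}=\sum_l(\kappa^{1/2})_{jl}G_{k,l}$. For $0\leq k\leq m$ let
\begin{align*}
Y_k&=\Big(G_k,\ G_k^T,\ \big(\Phi_s(i[G_k,X_j^{(k-1)}])\big)_{s,j}\Big),\\
\tilde Y_k&=\Big(G_k,\ G_k',\ \big(\sqrt2\,\Phi_s(W_{k,j})\big)_{s,j}\Big).
\end{align*}
Conditionally on $X^{(k-1)}$ both are regular Gaussian families. We claim that, almost surely, their covariance maps differ by $o(1)$ in norm. To check this we drop the index $k$ and write $X_j$ for $X_j^{(k-1)}$. Since $\eta_{ba}(Z)=\eta_{ab}(Z^*)^*$, each pair need only be considered in one order.

For pairs among the first two entries, the claim follows from \eqref{eq:gue}. The covariance of $\Phi_s(i[G,X_j])$ with $G$ or $G^T$ is $i(\eta_{I,X_j}-\eta_{X_j,I})$, in the notation of Proposition \ref{prop:cov} with $\Phi=\Phi_s$ and $\Psi\in\{\id,T\}$. By that proposition it tends to zero almost surely, as required.

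Finally, $H\mapsto i[H,X_l]$ is an antisymmetric operator on the real Hilbert space of Hermitian matrices. Therefore
\[
\E_G\big(\Phi_s(i[G,X_j])\,Z\,\Phi_t(i[G,X_l])\big)=\E_G\big(\Phi_s([[G,X_l],X_j])\,Z\,\Phi_t(G)\big).
\]
Apply Proposition \ref{prop:cov} to the four terms of
\[
[[G,X_l],X_j]=GX_lX_j-X_lGX_j-X_jGX_l+X_jX_lG .
\]
Almost surely the covariance map is within $o(1)$ of $Z\mapsto2\kappa_{jl}\E(\Phi_s(G)Z\Phi_t(G))$, which is the corresponding map for $\tilde Y_k$. This proves the claim.

\emph{Step 3: replacement.} Let $B=(D,X^{(-1)},(X^{(-1)})^T)$ and
\[
\cH_k=(B,Y_0,\dots,Y_k,\tilde Y_{k+1},\dots,\tilde Y_m)\qquad(-1\leq k\leq m).
\]
These tuples are almost surely bounded, by Proposition \ref{prop:gauss} applied conditionally. The tuples $\cH_k$ and $\cH_{k-1}$ differ only in that $Y_k$ is replaced by $\tilde Y_k$. None of their other entries involves $G_k$, $G_k'$ or the $G_{k,l}$. Condition on all the remaining random matrices, for all $N$. The other entries, and $X^{(k-1)}$, become deterministic, so Step 2 and Proposition \ref{prop:gauss} give $\cH_k\approx\cH_{k-1}$ almost surely. One more application of that proposition, conditionally on $B$, yields
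\begin{equation}\label{eq:replaced}
(B,Y_0,\dots,Y_m)=\cH_m\approx\cH_{-1}\approx(B,\tilde Y_0^\fr,\dots,\tilde Y_m^\fr)
\end{equation}
almost surely. Here $\tilde Y_k^\fr=(S_k,S_k',(\sqrt2\,\Phi_s(w_{k,j}))_{s,j})$ and $w_{k,j}=\sum_l(\kappa^{1/2})_{jl}S_{k,l}$.

\emph{Step 4: identification.} Put
\begin{gather*}
v=e^{i\vartheta_mS_m}\cdots e^{i\vartheta_0S_0},\qquad v'=e^{-i\vartheta_mS_m'}\cdots e^{-i\vartheta_0S_0'},\\
\Sigma_j=\sqrt h\sum_{k=1}^m(1-h)^{m-k}\,i[G_k,X_j^{(k-1)}],\qquad w_j=\frac{\sqrt{2h}}\rho\sum_{k=1}^m(1-h)^{m-k}w_{k,j},
\end{gather*}
where $\rho>0$ is given by
\[
\rho^2=2h\sum_{k=1}^m(1-h)^{2(m-k)}=\frac{2\,(1-(1-h)^{2m})}{2-h}.
\]
From \eqref{eq:replaced} we deduce that, almost surely,
\begin{equation}\label{eq:almost}
\begin{split}
\big(D,X^{(m)},(X^{(m)})^T,&\,(\Phi_s(\Sigma))_s\big)\\
&\approx\big(D,vX^{(-1)}v^*,v'(X^{(-1)})^Tv'^*,(\rho\,\Phi_s(w))_s\big).
\end{split}
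\end{equation}
The tuple $w$ is semicircular with covariance $\kappa$, and $M_N,v,v',w$ are $*$-free. Also $\varphi(v)=\prod_k\varphi(e^{i\vartheta_kS_k})=0$ by the choice of $\vartheta_0$, and likewise $\varphi(v')=0$. By \eqref{eq:conj}, if we replace $\rho$ by $1$, the right side of \eqref{eq:almost} has exactly the $*$-distribution of the right side of \eqref{eq:model}. Note that $\|\Phi_s(w_j)\|\leq2$, whatever $h$ and $m$ are.

On the left side, Lemma \ref{lem:mart} with $Z_0=(X_j^{(0)})^\circ$ gives, almost surely,
\[
\limsup_N\big\|\Phi_s\big((X_j^{(m)})^\circ\big)-\Phi_s(\Sigma_j)\big\|\leq C\big(\sqrt h+(1-h)^m\big).
\]
This bound and $|\rho-1|$ can be made as small as we like by choosing $h$ small and then $m$ large. Since $F$ is uniformly continuous on bounded sets, for such a choice $X^{(m)}$ is almost surely bad for only finitely many $N$.
\end{proof}

\section{Strong asymptotic free independence of partial transposes}

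\subsection{Framework and auxiliary results on partial transposes}

After reordering the tensor factors, a partial transpose $\Gamma$ is the map $\id\otimes T$ on $M_q\otimes M_p$, with $p=p(\Gamma)$ and $q=q(\Gamma)$. Let $e_{ab}\in M_N$ be the matrix units of the factor $M_p$, and let $\Gamma^c$ be the complementary partial transpose. Then
\begin{equation}\label{eq:units}
\Gamma(Z)=\sum_{a,b=1}^pe_{ab}Ze_{ab},\qquad\Gamma(Z)=\Gamma^c(Z^T).
\end{equation}

\begin{lemma}\label{lem:pt}
Let $\Gamma,\Gamma'$ be partial transposes with parameters $(p,q)$ and $(p',q')$, and let $\omega=\omega(\Gamma,\Gamma')$.
\begin{enumerate}
\item[$(i)$] $\eps(\Gamma)\leq1/\min(p,q)$.
\item[$(ii)$] $\omega\geq1/(pp')$ and $\omega\geq1/(qq')$.
\item[$(iii)$] For a GUE matrix $G$, the matrix $\E(\Gamma(G)\Gamma'(G))$ is diagonal, with entries in $[0,\sqrt\omega\,]$. It is unchanged if $\Gamma$ and $\Gamma'$ are exchanged, and it equals $I$ if $\Gamma=\Gamma'$.
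\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi,\zeta\in\bC^q\otimes\bC^p$ be unit vectors, and let $\hat\xi,\hat\zeta$ be the $q\times p$ matrices of their coordinates. From $\Gamma(Z)_{(\alpha,\beta),(\gamma,\delta)}=Z_{(\alpha,\delta),(\gamma,\beta)}$ we compute
\[
\sum_a\|\xi^*\Gamma(\zeta e_a^*)\|^2=q\,\|\hat\xi^*\hat\zeta\|_2^2\leq q,\qquad
\sum_a\|\Gamma(\zeta e_a^*)\xi\|^2=p\,\|\hat\zeta\hat\xi^T\|_2^2\leq p.
\]
The other two kinds of pairs of lines reduce to these, because $\Gamma(Z^*)=\Gamma(Z)^*$. Dividing by $N=pq$ gives $(i)$.

Number the rows and columns from $0$ to $N-1$. With Notation \ref{not:pt}, write $i=\sum_\nu i_\nu d_{\nu+1}\cdots d_k$ with $0\leq i_\nu<d_\nu$, and let $\psi(i)$ be the part of this sum with $\nu\in J$. Then
\[
\Gamma(i,j)=\big(i-\psi(i)+\psi(j),\ j-\psi(j)+\psi(i)\big).
\]
Define $\psi'$ in the same way from $\Gamma'$, and put $f=\psi-\psi'$. Both permutations preserve the sum of the two coordinates. Hence $\Gamma(i,j)=\Gamma'(i',j)$ if and only if $i=i'$ and $f(i)=f(j)$.

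If the level sets of $f$ have sizes $N\lambda_1,N\lambda_2,\dots$, it follows that $\omega=\sum\lambda_a^2$. The functions $\psi$ and $i\mapsto i-\psi(i)$ take $p$ and $q$ values respectively, so $f$ has at most $\min(pp',qq')$ level sets. This gives $(ii)$. The $(i,i')$ entry of $\E(\Gamma(G)\Gamma'(G))$ is $N^{-1}|\{j:\Gamma(i,j)=\Gamma'(i',j)\}|$. It vanishes for $i\neq i'$, and for $i=i'$ it is the number $\lambda_a$ attached to the level set of $i$. This gives $(iii)$.
\end{proof}

We shall also need the continuity of reduced free products, due to Skoufranis \cite{sk} and Pisier \cite{pi}: if finitely many tuples are $*$-free for each $N$, and each of them converges strongly, then they converge strongly, jointly, to $*$-free copies of their limits.

\subsection{Main results}

Let $\Gamma_1,\dots,\Gamma_n$ be sequences of partial transposes. We assume that each of $p(\Gamma_s)$ and $q(\Gamma_s)$ is eventually constant or tends to infinity. This is automatic for the non-decreasing sequences of \cite{mps}, and it can always be arranged along a subsequence.

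For a tuple $x$ in a $C^*$-probability space $\mathcal B$, let $x^{\mathrm{op}}$ be the same tuple in the opposite algebra. Let $x^{[p]}=\sum_{a,b=1}^pe_{ab}xe_{ab}$, computed in the reduced free product $M_p*\mathcal B$. Let $w$ be a semicircular companion of $x$. Define
\begin{equation}\label{eq:limits}
y_s=\begin{cases}
x^{[p]}&\text{if }p(\Gamma_s)\to p<\infty\quad\text{(type I)},\\
(x^{\mathrm{op}})^{[q]}&\text{if }q(\Gamma_s)\to q<\infty\quad\text{(type II)},\\
\tau(x)+w&\text{if }p(\Gamma_s),q(\Gamma_s)\to\infty\quad\text{(type III)}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $X=(X_1,\dots,X_r)$ be a unitarily invariant tuple which almost surely converges strongly to a tuple $x$, not all of whose entries are scalar. The following are equivalent.
\begin{enumerate}
\item[$(i)$] $\omega(\Gamma_s,\Gamma_t)\to0$ whenever $s\neq t$.
\item[$(ii)$] The tuples $\Gamma_1(X),\dots,\Gamma_n(X)$ are almost surely asymptotically $*$-free.
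\item[$(iii)$] Almost surely, $(\Gamma_1(X),\dots,\Gamma_n(X))$ converges strongly to $(y_1,\dots,y_n)$, where the $y_s$ are $*$-free copies of the tuples \eqref{eq:limits}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $(iii)$ implies $(ii)$. Assume $(ii)$, and let $s\neq t$. For a Hermitian matrix $A$ of trace zero consider
\[
f(U)=\tr\big(\Gamma_s(UAU^*)\Gamma_t(UAU^*)\big).
\]
By Schur's lemma, the covariance operator of $UAU^*$ is $\|A\|_2^2/(N^2-1)$ times the projection onto the matrices of trace zero. The operator $\Gamma_t^*\Gamma_s$ on $M_N$ fixes $I$ and has trace $N^2\omega(\Gamma_s,\Gamma_t)$. Hence
\[
\E f(U)=\tr(A^2)\,\frac{N^2\omega(\Gamma_s,\Gamma_t)-1}{N^2-1}.
\]
Moreover $f$ is $4\|A\|^2N^{-1/2}$-Lipschitz. Let $Z$ be a real or imaginary part of some $X_j$ with non-scalar limit. By invariance and \eqref{eq:conc}, almost surely
\[
\tr\big(\Gamma_s(Z^\circ)\Gamma_t(Z^\circ)\big)-\omega(\Gamma_s,\Gamma_t)\tr\big((Z^\circ)^2\big)\to0.
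\]
The first term tends to zero by $(ii)$, while $\tr((Z^\circ)^2)$ has a positive limit. This proves $(i)$.

Now assume $(i)$. By Lemma \ref{lem:pt}$(ii)$ at most one $\Gamma_s$ is of type I and at most one is of type II. Let $D$ consist of the matrix units of their factors of bounded dimension. By Lemma \ref{lem:pt}$(i)$, Theorem \ref{thm:model} applies to the maps of type III. Together with \eqref{eq:units}, it shows that almost surely $(\Gamma_s(X))_s\approx(\by_s)_s$, where
\[
\by_s=\Gamma_s(\bx),\qquad\by_s=\Gamma_s^c(\bx'),\qquad\by_s=\tr(X)+\Gamma_s(\bw)
\]
for types I, II and III respectively. Fix an outcome for which this holds and $X\to x$ strongly. We shall show that, after a perturbation of norm $o(1)$, the tuples $\by_s$ are exactly $*$-free and each converges strongly to $y_s$.

\emph{Types I and II.} Let $\Gamma_s$ be of type I. The tuple $\bx$ is free from the matrix units and converges strongly to $x$. By continuity of free products, $\by_s\to x^{[p]}$ strongly. Let $g\in M_q$ and $g'\in M_p$ be unitaries, and put $V=g\otimes g'$ and $\tilde V=g\otimes\overline{g'}$. The tuples $V\bx V^*$ and $\bx$ have the same joint $*$-distribution with $M_N$, and $\Gamma_s(V\bx V^*)=\tilde V\by_s\tilde V^*$. Thus, for each $*$-polynomial $F$,
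\[
\cE(F(\by_s))=\tilde V\,\cE(F(\by_s))\,\tilde V^* .
\]
The matrices $\tilde V$ span $M_N$, so $\cE$ takes scalar values on the $*$-algebra generated by $\by_s$. The same argument applies to type II, since $X^T\to x^{\mathrm{op}}$ strongly.

\emph{Type III.} In this paragraph $s,t$ range over the indices of type III. We have $\Gamma_s(\bw_j)=\sum_lc_{jl}\Gamma_s(S_l)$, and the coefficients $c_{jl}$ converge. Put
\[
\Lambda_{st}=\E(\Gamma_s(G)\Gamma_t(G)),\qquad\theta=n\max_{s\neq t}\omega(\Gamma_s,\Gamma_t)^{1/2},
\]
with $\theta=0$ if there is no such pair. Then $\theta\to0$. For each row index $i$ consider the real symmetric matrix
\[
\Theta(i)=\big((1+\theta)\delta_{st}-(\Lambda_{st})_{ii}\big)_{s,t}.
\]
By Lemma \ref{lem:pt}$(iii)$ it has diagonal entries $\theta$ and is diagonally dominant, so it is positive semidefinite. Using new generators $\se_{(i,t,l)}$, define
\[
\Delta_{s,l}=\sum_ie_ie_i^*\otimes\sum_t\big(\Theta(i)^{1/2}\big)_{st}\,\se_{(i,t,l)},\qquad
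z_{s,l}=\frac{\Gamma_s(S_l)+\Delta_{s,l}}{\sqrt{1+\theta}}.
\]
Then $\|\Delta_{s,l}\|\leq2\sqrt\theta$, so $\|z_{s,l}-\Gamma_s(S_l)\|\to0$. By \eqref{eq:toeplitz}, the creation parts of the $z_{s,l}$ satisfy
\[
L_{s,l}^*L_{t,l'}=\delta_{st}\delta_{ll'}I .
\]
These are the relations of the operators $l_\alpha$, and they reduce every word in the $z_{s,l}$ to a scalar plus terms annihilated by $\cE$. So $\cE$ takes scalar values on the algebra generated by all the $z_{s,l}$, and these elements are free standard semicirculars. Replace $\by_s$ by the tuple $(\tr X_j+\sum_lc_{jl}z_{s,l})_j$, which differs from it by $o(1)$. The tuples of type III are now $*$-free from one another, and each converges strongly to $\tau(x)+w$.

\emph{Conclusion.} Consider the three $*$-algebras generated by the tuples of type I, of type II and of type III. They lie in algebras $M_N\otimes\cA_i$, where $\cA_1,\cA_2,\cA_3$ are generated by disjoint sets of the $\se_\alpha$. The $\cA_i$ are free, so the $M_N\otimes\cA_i$ are free with amalgamation over $M_N$ with respect to $\cE$. On each of our three algebras $\cE$ is scalar, so an element centred for $\varphi$ is centred for $\cE$. They are therefore free with respect to $\varphi$. Hence $\by_1,\dots,\by_n$ are $*$-free for all large $N$, and $(iii)$ follows from the continuity of free products.
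\end{proof}

We turn to some consequences. For a Haar unitary $U$ and $j\geq1$, the function $\Tr U^j$ has mean zero and is $j\sqrt N$-Lipschitz. By \eqref{eq:conc},
\begin{equation}\label{eq:traces}
\Tr U^j=O(N^{1/4})\quad\text{almost surely.}
\end{equation}
The spectral distribution of $U$ thus converges to the uniform measure on the circle. This measure has full support, so $U$ converges strongly to a Haar unitary, and Theorem \ref{thm:main} applies.

\begin{corollary}\label{cor:haar}
Let $U$ be a Haar unitary random matrix, and suppose that $\omega(\Gamma_s,\Gamma_t)\to0$ for $s\neq t$. Put $m_s=\lim\min(p(\Gamma_s),q(\Gamma_s))$. Almost surely $(\Gamma_s(U))_s$ converges strongly to a $*$-free family $(y_s)_s$. If $m_s=\infty$, then $y_s$ is standard circular. Otherwise $m_sy_s$ is distributed as a sum of $m_s^2$ free Haar unitaries. In particular, almost surely,
\[
\|\Gamma_s(U)\|\to2\sqrt{1-m_s^{-2}}\qquad(2\leq m_s\leq\infty).
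\]
\end{corollary}

\begin{proof}
For a Haar unitary $x$, the element $x^{\mathrm{op}}$ is again a Haar unitary, and the stated distribution of $x^{[m]}$ is \cite[Theorem 16]{mps}. A sum of $k\geq2$ free Haar unitaries has norm $2\sqrt{k-1}$ by \cite{ao}, and a standard circular element has norm $2$.
\end{proof}

For example, if $p(\Gamma),q(\Gamma)\to\infty$, then $U$, $U^T$, $\Gamma(U)$ and $\Gamma(U)^T$ are strongly asymptotically free, since the relevant values of $\omega$ are $1/p$, $1/q$ and $1/N$. The convergence of expected traces proved in \cite{mps} also follows from Corollary \ref{cor:haar}. Indeed $\|\Gamma_s(U)\|\leq\sqrt N$ always, and Lemma \ref{lem:rough} gives $\|\Gamma_s(U)\|\leq C$ with probability at least $1-e^{-N}$.

For a single Hermitian matrix, only the first two moments need to converge.

\begin{corollary}
Let $X$ be Hermitian and unitarily invariant. Suppose that, almost surely, $\sup_N\|X\|<\infty$, $\tr X\to\mu$ and $\tr((X^\circ)^2)\to\sigma^2$, where $\sigma\geq0$. If $p(\Gamma),q(\Gamma)\to\infty$, then almost surely the spectrum of $\Gamma(X)$ converges to $[\mu-2\sigma,\mu+2\sigma]$ in Hausdorff distance.

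In particular, let $X$ be a uniformly distributed projection of rank $(\alpha+o(1))N$, with $0<\alpha<1$. Almost surely, for large $N$, the matrix $\Gamma(X)$ is positive definite if $\alpha>4/5$ and has a negative eigenvalue if $\alpha<4/5$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:model} gives $\Gamma(X)\approx\mu+\sigma\Gamma(S)$. By Lemma \ref{lem:pt}$(iii)$ the creation part of $\Gamma(S)$ is an isometry, so $\Gamma(S)$ is standard semicircular. Strong convergence of self-adjoint elements implies Hausdorff convergence of their spectra. For the projection, $\mu=\alpha$ and $\sigma^2=\alpha(1-\alpha)$.
\end{proof}

Finally, Theorem \ref{thm:model} applies to other entry permutations. For moments, uniformly random permutations were studied in \cite{mps0}, and realigned powers of $U$ in \cite{po}.

\begin{corollary}
Let $U$ be a Haar unitary random matrix and $\Phi$ an entry permutation with $\eps(\Phi)\to0$. Almost surely,
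\[
\big(U,U^T,\Phi(U),\Phi(U^2),\dots,\Phi(U^r)\big)
\]
converges strongly to a $*$-free family of two Haar unitaries and $r$ standard circular elements. The hypothesis holds for the realignment $\Phi(Z)_{(\alpha,\beta),(\gamma,\delta)}=Z_{(\alpha,\gamma),(\beta,\delta)}$ of $M_d\otimes M_d$. It also holds almost surely for a uniformly random entry permutation, independent of $U$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:model} to $X=(U,\dots,U^r)$. Since $\|\Phi(I)\|\leq\sqrt N$, \eqref{eq:traces} shows that centring changes $\Phi(U^j)$ by $o(1)$. It also shows that $\kappa\to\frac12I_{2r}$. So $\Phi(\bw_j)$ is within $o(1)$ of $\Phi(c_j)$, where $c_j=(S_{2j-1}+iS_{2j})/\sqrt2$. The entries of the $c_j$ form a $*$-free circular family of variance $1/N$, free from the entries of $\bx$ and $\bx'$. Permuting them does not change the joint $*$-distribution. The first assertion now follows from the continuity of free products.

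The realignment is $Z\mapsto\Gamma(ZV)V$, where $\Gamma=\id\otimes T$ and $V$ is the flip. Hence $\eps(\Phi)=\eps(\Gamma)\leq1/d$.

Now let $\Phi(Z)_{ij}=Z_{\pi(i,j)}$, and suppose that the image under $\pi$ of any row or column meets any row or column in at most $k$ positions. For unit vectors $\xi,\zeta$, the Cauchy--Schwarz inequality gives
\[
\sum_a\|\xi^*\Phi(\zeta e_a^*)\|^2=\sum_{a,j}\Big|\sum_{i,b:\,\pi(i,j)=(b,a)}\bar\xi_i\zeta_b\Big|^2\leq k\sum_{\pi(i,j)=(b,a)}|\xi_i|^2|\zeta_b|^2\leq k^2 .
\]
The other pairs of lines are handled by composing with transposes, so $\eps(\Phi)\leq k^2/N$. For uniform $\pi$, the assumption fails with probability at most $4N^2\binom NkN^{-k}\leq4N^2/k!$. This is summable for $k=\lceil N^{1/3}\rceil$.
\end{proof}

\end{document}
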